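\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,enumerate,hyperref}
\usepackage[margin=2.5cm]{geometry}

\title[Non-vanishing of Adjoint Syzygies]{A Direct Proof of Effective Non-vanishing for Adjoint Syzygies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\ra}{\rightarrow}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\pr}{pr}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}

\begin{document}

\maketitle

\section*{Introduction}

In this paper we give a short proof of Zhou's effective non-vanishing theorem for adjoint syzygies \cite{Z}. For each index in Zhou's range, we write down a Koszul cycle and check that it is not a boundary. The argument also says how positive the embedding needs to be.

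Let $X$ be a smooth complex projective variety of dimension $n$, let $A$ be a very ample divisor on $X$, and put $L_d = dA$ for $d \geq 1$. A divisor $B$ determines a graded module $\bigoplus_m H^0(X,B+mL_d)$ over the polynomial ring $S = \textnormal{Sym}\, H^0(X,L_d)$. The $p$-th term of its minimal free resolution has the form
\[\bigoplus_q K_{p,q}(X,B;L_d) \otimes_{\mathbb{C}} S(-p-q),\]
and one wants to know which of the vector spaces $K_{p,q}(X,B;L_d)$ are nonzero.

Fix $1 \leq q \leq n$. Ein and Lazarsfeld \cite{EL} showed that there are constants $C_1, C_2$ such that, for $d \gg 0$, these spaces are nonzero when
\[C_1 d^{q-1} \ \leq \ p \ \leq \ h^0(X,L_d) - C_2 d^{n-1}.\]
They gave explicit bounds for $X = \P^n$, and Zhou extended those bounds to every $X$ when $B$ is of adjoint type. His statement involves the two divisors
\[H_0 = (d-q)A - B, \qquad H_{n+1} = B - K_X - (n-q)A.\]
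Let $Z$ be a complete intersection of a member of $|H_{n+1}|$ with $n-q$ members of $|A|$, and let $Z'$ be a complete intersection of a member of $|H_0|$ with $q$ members of $|A|$. (Thus $Z'$ is empty if $q = n$.) Set
\[n_d = h^0(Z,L_d), \qquad N_d = h^0(Z',L_d).\]

\begin{thm*}[{Zhou \cite{Z}}]
Let $B = K_X + bA + P$, where $b \geq n+1$ and $P$ is globally generated, and fix $1 \leq q \leq n$. If $d$ is sufficiently large, then $K_{p,q}(X,B;L_d) \neq 0$ whenever
\[n_d - q \ \leq \ p \ \leq \ h^0(X,L_d) - N_d - q - 1.\]
\end{thm*}

We will obtain this conclusion for any $B$ and $d$ such that
\begin{equation}\label{hyp}
H_0 \textnormal{ and } H_{n+1} \textnormal{ are ample, and each has a nonzero section.} \tag{$*$}
\end{equation}
This contains the theorem, since there $H_{n+1} = (b-n+q)A + P$ is very ample, and so is $H_0$ once $d$ is large. For instance, take $X = \P^2$, $A$ a line, $B = 0$ and $q = 2$. Then \eqref{hyp} says that $d \geq 3$. The scheme $Z$ is a plane cubic, so $n_d = 3d$ and $N_d = 0$, and we find the range $3d-2 \leq p \leq \binom{d+2}{2} - 3$ of Ottaviani and Paoletti \cite{OP}.

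Zhou's proof, the only one known to us, runs the secant construction of \cite{EL} through an induction on hyperplane sections. This gives the lower part of the range. The upper part comes from duality, the two parts are shown to overlap for large $d$, and the case $q = n$ is handled separately. Chun and Ran \cite{CR} later removed the induction from the argument of \cite{EL}, and Park \cite{P} found the orders of growth of both ends of the non-vanishing range; these results are asymptotic and do not give the bounds above. The work closest to ours is that of Ein, Erman and Lazarsfeld \cite{EEL}. They treat $\P^n$, and with coarser bounds arithmetically Cohen--Macaulay varieties, by finding monomial cycles in an Artinian reduction. They ask whether their technique can recover Zhou's theorem.

We take two ideas from \cite[\S 2]{EEL}: the test for a cycle not to be a boundary, which we use in a coordinate-free form, and the shape of the monomial to which it is applied. Our observation is that the Artinian reduction can be skipped, because a cycle made of $(q+1) \times (q+1)$ determinants on $X$ itself passes the test throughout Zhou's range. For $q = 1$ and $B = 0$, such cycles go back to Green and Lazarsfeld \cite[Appendix]{G} and Voisin \cite{V}; see \cite[\S 2]{AN}. Related cycles for Veronese rings appear in \cite[\S 3]{BCR}. The proof uses no kernel bundles, no induction and no duality for syzygies, and it treats all $q$ alike. Besides the exactness of Koszul complexes, it needs only the fact that $H^n(X,K_X) \neq 0$, and Kodaira vanishing: $H^i(X,K_X+H) = 0$ for $H$ ample and $i > 0$.

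The proof occupies \S 1, and \S 2 illustrates it on projective spaces and abelian varieties.

\section{Proof of the theorem}

We fix $q \in [1,n]$ and assume \eqref{hyp} from now on. Write $L = L_d$, $H^0(N) = H^0(X,\O_X(N))$ and $V = H^0(L)$. By \cite[Thm. 1.b.4]{G}, $K_{p,q}(X,B;L)$ is the middle cohomology of
\[\wedge^{p+1} V \otimes H^0(B + (q-1)L) \xrightarrow{\partial} \wedge^p V \otimes H^0(B + qL) \xrightarrow{\partial} \wedge^{p-1} V \otimes H^0(B + (q+1)L),\]
where
\[\partial(v_1 \wedge \dots \wedge v_k \otimes s) = \sum_j (-1)^{j-1}\, v_1 \wedge \dots \wedge \widehat{v_j} \wedge \dots \wedge v_k \otimes v_j s.\]

Put $H_1 = \dots = H_n = A$. Then $H_0, \dots, H_{n+1}$ are all ample, and
\begin{equation}\label{sums}
L - B = H_0 + \dots + H_q, \qquad B - K_X = H_{q+1} + \dots + H_{n+1}.
\end{equation}
Choose sections $x_i \in H^0(H_i)$, first $x_0$ and $x_{n+1}$ nonzero, and then $x_1, \dots, x_n$ general. As $|A|$ has no base points, $x_1, \dots, x_{n+1}$ have no common zero, and
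\[Z' = \{x_0 = \dots = x_q = 0\}, \qquad Z = \{x_{q+1} = \dots = x_{n+1} = 0\}\]
are complete intersections as in the introduction. For sections $y_j \in H^0(G_j)$ and a divisor $N$, we use the notation
\[(y_1, \dots, y_c)_N = \sum_j y_j \cdot H^0(N - G_j) \ \subseteq \ H^0(N).\]

We begin with two standard consequences of Kodaira vanishing. The first explains the numbers in the theorem.

\begin{lem}\label{count}
The subspaces $(x_0, \dots, x_q)_L$ and $(x_{q+1}, \dots, x_{n+1})_L$ have codimensions $N_d$ and $n_d$ in $V$, and $(x_1, \dots, x_{n+1})_L = V$.
\end{lem}

\begin{proof}
Let $J$ be one of the three index sets, and let $Y$ be the corresponding zero scheme $Z'$, $Z$ or $\emptyset$. The Koszul complex on $(x_j)_{j \in J}$, twisted by $L$, is a finite resolution of $\O_Y(L)$. Its terms are direct sums of the line bundles of the divisors
\[L - \sum_{j \in T} H_j = K_X + \sum_{j \notin T} H_j, \qquad T \subseteq J.\]
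Since $J \neq \{0, \dots, n+1\}$, these have no higher cohomology. So the resolution stays exact on global sections, and $V/(x_j : j \in J)_L \cong H^0(Y,L)$.
\end{proof}

The same resolution gives
\begin{equation}\label{alternating}
h^0(Y,L) = \sum_{T \subseteq J} (-1)^{|T|}\, h^0\Big(L - \sum_{j \in T} H_j\Big),
\end{equation}
so $n_d$ and $N_d$ do not depend on the complete intersections chosen. The second lemma is a simple case of the transformation law for residues.

\begin{lem}\label{residue}
There is a section $t \in H^0(B + qA)$ such that
\[t\,(x_1 \cdots x_q)^{d-1} \ \notin \ (x_1^d, \dots, x_q^d, x_{q+1}, \dots, x_{n+1})_{B+qL}.\]
\end{lem}

\begin{proof}
For $m \geq 1$, the sections $x_1^m, \dots, x_q^m, x_{q+1}, \dots, x_{n+1}$ belong to ample divisors $G_1, \dots, G_{n+1}$ and have no common zero. Their Koszul complex is therefore exact, and we twist it so that it reads
\[0 \ra \O_X(K_X) \ra C_m^1 \ra \dots \ra C_m^{n+1} \ra 0, \qquad C_m^k = \bigoplus_{|T| = k} \O_X\Big(K_X + \sum_{j \in T} G_j\Big).\]
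By \eqref{sums}, $C_m^{n+1} = \O_X(B + qmA)$. The sheaves $C_m^1, \dots, C_m^{n+1}$ have no higher cohomology, so their global sections compute the cohomology of $K_X$. In particular,
\[Q_m := H^0(B + qmA)\big/(x_1^m, \dots, x_q^m, x_{q+1}, \dots, x_{n+1})_{B+qmA} \ \cong \ H^n(X,K_X) \neq 0.\]
Multiplying the summand indexed by $T$ by $\prod_{j \in T,\, j \leq q} x_j^{d-1}$ defines a map of resolutions $C_1^\bullet \ra C_d^\bullet$ which extends the identity of $\O_X(K_X)$. Hence multiplication by $(x_1 \cdots x_q)^{d-1}$ is an isomorphism $Q_1 \ra Q_d$. Take any $t$ with nonzero class in $Q_1$.
\end{proof}

Next we construct the syzygies; this step is linear algebra. Consider the map
\[\sigma : F = \bigoplus_{i=0}^q H^0(L - H_i) \ra V, \qquad \sigma(a_0, \dots, a_q) = x_0a_0 + \dots + x_qa_q,\]
whose image is $U = (x_0, \dots, x_q)_L$. Any $q+1$ elements of $F$ are the rows of a square matrix. Its determinant lies in $H^0(B + qL)$, because $\sum_{i=0}^q (L - H_i) = B + qL$ by \eqref{sums}.

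\begin{prop}\label{cycle}
Suppose that $e_0, \dots, e_q \in F$ and a subspace $I \subseteq V$ satisfy:
\begin{enumerate}[(i)]
\item $I + U = V$;
\item $\sigma(e_0), \dots, \sigma(e_q) \in I$;
\item $\det(e_0, \dots, e_q) \notin I \cdot H^0(B + (q-1)L)$.
\end{enumerate}
Then $K_{p,q}(X,B;L) \neq 0$ for $\codim I \leq p \leq \dim U - q - 1$.
\end{prop}

\begin{proof}
By (i), $I$ contains a complement of $U$ in $V$. This complement and $\sigma(e_0), \dots, \sigma(e_q)$ span a subspace $I' \subseteq I$ of codimension at least $\dim U - q - 1$ in $V$. Every subspace between $I'$ and $I$ satisfies (i)--(iii), so we may assume that $\codim I = p$. Using (i), choose $e_{q+1}, \dots, e_{q+p} \in F$ whose images form a basis of $V/I$.

Let $\pr_i$ be the projection of $F$ to $H^0(L - H_i)$. For every $k$ and every divisor $N$, contraction with $\pr_i$ is a map
\begin{gather*}
\partial_i : \wedge^k F \otimes H^0(N) \ra \wedge^{k-1} F \otimes H^0(N + L - H_i),\\
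\partial_i(f_1 \wedge \dots \wedge f_k \otimes s) = \sum_j (-1)^{j-1}\, f_1 \wedge \dots \wedge \widehat{f_j} \wedge \dots \wedge f_k \otimes \pr_i(f_j)\, s.
\end{gather*}
Write $\sigma$ also for $\wedge^k \sigma \otimes \textnormal{id}$, so that $\partial \circ \sigma = \sigma \circ (x_0\partial_0 + \dots + x_q\partial_q)$. Contractions anticommute and have square zero, so $\partial_i\,\partial_q \cdots \partial_0 = 0$ for every $i$. Therefore
\[c = \sigma\, \partial_q \cdots \partial_0\, (e_0 \wedge \dots \wedge e_{q+p} \otimes 1) \ \in \ \wedge^p V \otimes H^0(B + qL)\]
is a cycle. Expanded as a sum over the subsets $T \subseteq \{0, \dots, q+p\}$ of size $q+1$, it is
\begin{equation}\label{expand}
c = \sum_T \pm \bigwedge_{j \notin T} \sigma(e_j) \otimes \det(e_j : j \in T).
\end{equation}

To see that $c$ is not a boundary, apply the projection
\[\pi : \wedge^p V \otimes H^0(B + qL) \ra \wedge^p (V/I) \otimes \frac{H^0(B + qL)}{I \cdot H^0(B + (q-1)L)}.\]
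As $\dim V/I = p$, the space $\wedge^{p+1} V$ is spanned by products $v_1 \wedge \dots \wedge v_{p+1}$ with $v_1 \in I$. Each term of $\partial(v_1 \wedge \dots \wedge v_{p+1} \otimes s)$ contains $v_1$ in one of its two tensor factors, so $\pi$ kills all boundaries. By (ii), $\pi$ also kills every term of \eqref{expand} with $T \neq \{0, \dots, q\}$. The remaining term is
\[\pm\, \sigma(e_{q+1}) \wedge \dots \wedge \sigma(e_{q+p}) \otimes \det(e_0, \dots, e_q),\]
and its image is nonzero by (iii). Thus $\pi(c) \neq 0$.
\end{proof}

It remains to choose $I$ and $e_0, \dots, e_q$.

\begin{thm}\label{main}
Let $1 \leq q \leq n$ and assume \eqref{hyp}. Then $K_{p,q}(X,B;L_d) \neq 0$ whenever
\[n_d - q \ \leq \ p \ \leq \ h^0(X,L_d) - N_d - q - 1.\]
\end{thm}

\begin{proof}
Put
\[I_0 = (x_{q+1}, \dots, x_{n+1})_L, \qquad I = I_0 + \langle x_1^d, \dots, x_q^d \rangle.\]
Lemma \ref{count} gives $V = (x_1, \dots, x_q)_L + I_0$, which implies condition (i) of Prop. \ref{cycle}. Let $t \in H^0(B + qA) = H^0(L - H_0)$ be as in Lemma \ref{residue}. Applying the same equality to $x_0t \in V$, we find $a_1, \dots, a_q \in H^0(L - A)$ with
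\[x_0t + x_1a_1 + \dots + x_qa_q \in I_0.\]
Let $e_0, \dots, e_q \in F$ be the rows of the triangular matrix
\[\begin{pmatrix}
t & a_1 & \cdots & a_q \\
0 & x_1^{d-1} & & 0 \\
\vdots & & \ddots & \\
0 & 0 & & x_q^{d-1}
\end{pmatrix}.\]
Then $\sigma(e_0) \in I_0$ and $\sigma(e_i) = x_i^d$ for $1 \leq i \leq q$, so (ii) holds. The determinant is $t\,(x_1 \cdots x_q)^{d-1}$, so (iii) follows from Lemma \ref{residue}.

By Lemma \ref{count}, $\dim U = h^0(L) - N_d$ and $\codim I_0 = n_d$. For each $1 \leq i \leq q$, the $n$ ample divisors $\{x_j = 0\}$ with $1 \leq j \leq n+1$, $j \neq i$, have a point in common. At this point $x_i^d$ is nonzero, while $I_0$ and the other members of $x_1^d, \dots, x_q^d$ vanish. So $x_1^d, \dots, x_q^d$ are linearly independent modulo $I_0$, and $\codim I = n_d - q$. The range in Prop. \ref{cycle} is therefore the one claimed.
\end{proof}

\section{Examples}

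We close by making the cycle and the condition \eqref{hyp} concrete in two cases.

\subsection{Projective space}

Let $X = \P^n$, let $A$ be a hyperplane, and let $B = kA$ with $k \geq 0$. Then $H_0$ and $H_{n+1}$ have degrees $d-q-k$ and $k+q+1$, so \eqref{hyp} means $d \geq k+q+1$. For these $d$, Thm. \ref{main} gives $K_{p,q}(\P^n,B;L_d) \neq 0$ when
\[\binom{d+q}{q} - \binom{d-k-1}{q} - q \ \leq \ p \ \leq \ \binom{d+n}{n} - \binom{d+n-q}{n-q} + \binom{k+n}{n-q} - q - 1,\]
in agreement with \cite[Thm. 6.1]{EL} and \cite[Thm. 2.1]{EEL}. In homogeneous coordinates $z, x_1, \dots, x_n$, one may take
\[x_0 = z^{d-q-k}, \qquad x_{n+1} = z^{k+q+1}, \qquad t = z^{k+q}, \qquad a_1 = \dots = a_q = 0.\]
The determinant $z^{k+q}(x_1 \cdots x_q)^{d-1}$ is then the monomial used in \cite{EEL}.

For example, let $n = q = p = 1$, $k = 0$ and $d = 2$, and write $x = x_1$. Then $I = \langle z^2, x^2 \rangle$, and we can take $e_0 = (z,0)$, $e_1 = (0,x)$, $e_2 = (x,0)$. The cycle is
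\[c = xz \otimes xz - z^2 \otimes x^2,\]
which is the equation of the plane conic.

\subsection{Abelian varieties}

Let $X$ be an abelian variety of dimension $n \geq 2$, and let $B = bA$. The ring $\bigoplus_m H^0(mA)$ is not Cohen--Macaulay, since $H^1(X,\O_X) \neq 0$, so the theorems of \cite{EEL} do not apply. Condition \eqref{hyp} means $b \geq n-q+1$ and $d \geq b+q+1$. Put $\chi = h^0(A)$, so that $h^0(mA) = \chi m^n$ for $m \geq 1$. Formula \eqref{alternating} gives
\begin{align*}
n_d &= \chi \sum_{i=0}^{n-q} (-1)^i \binom{n-q}{i} \big[(d-i)^n - (d-b+n-q-i)^n\big],\\
N_d &= \chi \sum_{i=0}^{q} (-1)^i \binom{q}{i} \big[(d-i)^n - (b+q-i)^n\big].
\end{align*}
On an abelian surface with $b \geq 2$ and $d \geq b+2$, for example, $K_{p,1}(X,bA;L_d) \neq 0$ for
\[2\chi(b-1) - 1 \ \leq \ p \ \leq \ \chi d^2 - 2\chi(d-b-1) - 2.\]

\end{document}
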